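\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\title{Boundary slopes and the coloured HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\m{\mathcal{M}}
\def\l{\mathcal{L}}
\def\E{\mathcal{E}}
\def\slN{\mathfrak{sl}_N}

\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{con*}{Conjecture}

\begin{document}

\begin{abstract}
The \emph{HOMFLY slope conjecture} asserts that the quadratic growth rate of
the $q$--degree of the symmetrically coloured HOMFLY polynomial of a knot is a
boundary slope. It is shown to hold for adequate knots and to fail in general.
Every knot which is the closure of a braid on at least three strands becomes a
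counterexample after sufficiently many full twists, and the growth rate then
exceeds all finite boundary slopes by an arbitrarily large amount. The
corresponding statement for $\slN$ fails for every $N \ge 3$.
\end{abstract}

\maketitle


\section*{Introduction}

The slope conjecture of Garoufalidis \cite{ga} predicts that the quadratic
growth rate of the degree of the coloured Jones polynomial of a knot is the
boundary slope of an essential surface. Van der Veen \cite{vdv} makes the same
prediction for the HOMFLY polynomial coloured by symmetric powers, calls the
growth rates \emph{HOMFLY slopes}, and verifies his conjecture for positive
knots and for closed 2--braids. We disprove it by comparing how the two kinds
of slopes go to infinity under twisting.

Let $K_m$ be the knot obtained by adding $m$ positive full twists to a closed
$n$--braid. The first section uses Hatcher's description \cite{ha} of the
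boundary curves of a link exterior to show that, for large $m$, every finite
boundary slope of $K_m$ is at most $n^2m + C$, with $C$ independent of $m$.

In the second section, we compute the degree of the coloured HOMFLY polynomial
of every closed positive braid which contains a full twist. The HOMFLY slope of
$K_m$ turns out to be $2n(n-1)m$ plus a constant, so the conjecture fails
whenever $n \ge 3$ and $m$ is large (Theorem \ref{thm:main}). This gives
infinitely many hyperbolic counterexamples, and shows that the slope conjecture
does not extend from $\mathfrak{sl}_2$ to the symmetric representations of
$\slN$ for any $N \ge 3$. The computation starts from the character expansion
of Rosso and Jones \cite{rj} and Lin and Zheng \cite{lz}. Degrees for torus
knots and Lie algebras of rank two are obtained from this expansion in
\cite{gv}, and a full twist is used in \cite{ck} to control the opposite end of
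the coloured Jones polynomial.

The third section shows that no HOMFLY slope exceeds twice the number of
positive crossings in a diagram. This halves the bound in \cite{vdv} and is
sharp. It implies that the conjecture is true for all adequate knots, and in
particular for all alternating knots (Theorem \ref{thm:adequate}).

The last section contains explicit counterexamples, among them the
$(3,4)$--torus knot and the $(-2,3,7)$--pretzel knot.


\section{Boundary slopes and twisting}


\subsection{Essential surfaces}

Surfaces in 3--manifolds are compact, orientable and properly embedded. A
connected surface in a knot exterior is \emph{essential} if it is
incompressible, $\partial$--incompressible and not boundary parallel. If its
boundary curves represent $\pm(x\m + y\l)$, where $\m$ and $\l$ are the
standard meridian and longitude, then $x/y \in \QQ \cup \{\infty\}$ is a
\emph{boundary slope} of the knot. Signs are such that the closure of
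$\sigma_1^3$, the positive trefoil, has boundary slopes $0$ and $6$.

Let $M$ be a compact, orientable, irreducible 3--manifold whose boundary is a
union of tori. We need two facts. The first is that a connected incompressible
surface in $M$ is either $\partial$--incompressible or a boundary parallel
annulus (see \cite{ha1}). The second is the statement from which Hatcher
deduces the main theorem of \cite{ha}. There is one subspace for each member of
a finite family of branched surfaces.

\begin{thm}[Hatcher] \label{thm:hatcher}
There are finitely many linear subspaces of $H_1(\partial M; \RR)$, on each of
which the intersection form vanishes, with the following property. If $S$ is an
incompressible and $\partial$--incompressible surface in $M$, then the curves
of $\partial S$ can be oriented, coherently on each torus, such that
$[\partial S]$ lies in one of these subspaces.
\end{thm}


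\subsection{Twist families}
\label{sec:families}

Let $\beta$ be a braid on $n \ge 2$ strands whose closure is a knot $K$. Denote
the positive full twist by $\Delta^2$, and the closure of $\Delta^{2m}\beta$ by
$K_m$.

Let $A$ be the braid axis and $M$ the exterior of $K \cup A$. The linking
number of $K$ and $A$ is $n$, so $M$ is irreducible. Its boundary tori $T_K$
and $T_A$ have standard bases $\m, \l$ and $\m_A, \l_A$. When the tori are
oriented as the boundary of $M$, we have $\m \cdot \l = \m_A \cdot \l_A$.

The exterior of $K_m$ is obtained by filling $T_A$ along $\m_A - m\l_A$. The
relations $\l = n\m_A$ and $\l_A = n\m$ hold in $H_1(M)$, so the longitude of
$K_m$ is $\l - n^2m\,\m$. Thus, a curve on $T_K$ which has slope $t$ with
respect to $K$ has slope $t + n^2m$ with respect to $K_m$.

\begin{lem}[Twisting] \label{lem:twisting}
There is a constant $C$ such that for all sufficiently large $m$, every finite
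boundary slope of $K_m$ is at most $n^2m + C$.
\end{lem}

\begin{proof}
Let $\Sigma$ be an essential surface in the exterior of $K_m$ with finite
boundary slope $t + n^2m$. We need an upper bound for $t$.

Isotope $\Sigma$ to meet the filling solid torus in as few meridian discs as
possible, and let $S = \Sigma \cap M$. Then $S$ is connected. If $D$ were a
compressing disc for $S$, then $\partial D$ would bound a disc
$D' \subset \Sigma$ containing some of the meridian discs. Since knot exteriors
are irreducible, an isotopy would replace $D'$ by $D$, contradicting
minimality. So $S$ is incompressible. It meets $T_K$, and hence if it were a
boundary parallel annulus, then $\Sigma = S$ would be boundary parallel. Thus,
$S$ is also $\partial$--incompressible.

By Theorem \ref{thm:hatcher}, we have $[\partial S] = (x,y) \in L$, where $L$
belongs to a finite list of isotropic subspaces of
$H_1(T_K;\RR) \oplus H_1(T_A;\RR)$ which does not depend on $m$. Here $x$ is a
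non--zero multiple of $t\m + \l$, and $y$ is a multiple of $\m_A - m\l_A$.

The intersection of $L$ with $H_1(T_K;\RR)$ is isotropic, and so has dimension
at most one. If $y=0$, there are therefore only finitely many possibilities for
$t$.

Assume that $y \ne 0$. If the projection of $L$ to $H_1(T_A;\RR)$ is not onto,
its image contains $\m_A - m\l_A$ for at most one value of $m$. Since $m$ is
large, we may assume that the projection is onto. As $\dim L \le 2$, it follows
that $L$ is the graph of a linear map
\begin{equation*}
  \m_A \mapsto x_1 \m + y_1 \l, \qquad \l_A \mapsto x_2 \m + y_2 \l .
\end{equation*}
The intersection form vanishes on this graph, which means that
$x_1y_2 - x_2y_1 = -1$. Moreover,
\begin{equation*}
  t = \frac{x_1 - m x_2}{y_1 - m y_2}.
\end{equation*}
If $y_2 \ne 0$, the right hand side converges as $m \to \infty$. If $y_2 = 0$,
then $x_2y_1 = 1$, and hence $t = x_1x_2 - m x_2^2 \le x_1x_2$. So each of the
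finitely many subspaces gives an upper bound for $t$, and this completes the
proof.
\end{proof}


\section{The coloured HOMFLY polynomial}


\subsection{Skein theory}

We consider oriented tangle diagrams with the blackboard framing, modulo the
following relations. A positive crossing minus a negative crossing is
$z = q^{1/2} - q^{-1/2}$ times the oriented smoothing, a positive curl
contributes the factor $a^{1/2}$, and a trivial circle contributes the factor
$\delta = (a^{1/2} - a^{-1/2})/z$. A link diagram $D$ is then a multiple
$\langle D \rangle$ of the empty diagram, and $\langle D \rangle$ is a
polynomial in $z$, $a^{\pm 1/2}$ and $\delta$.

The tangles with $k$ inputs at the bottom and $k$ outputs at the top form the
\emph{Hecke algebra} $H_k$, which has the positive permutation braids as a
basis \cite{mt}. Let $e_r \in H_r$ be the \emph{symmetriser}, i.e. the
non--zero idempotent satisfying $\sigma_i e_r = e_r \sigma_i = q^{1/2} e_r$ for
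all $i$. Its coefficients lie in $\QQ(q^{1/2})$ and have no poles for
$q^{1/2}>0$.

Let $D$ be a diagram of a knot $K$ with $c_+$ positive crossings, $c_-$
negative crossings, writhe $w = c_+ - c_-$ and $s$ Seifert circles. Denote by
$\langle D \rangle_r$ the value of the $r$--fold parallel of $D$ with $e_r$
inserted. The (unreduced) \emph{coloured HOMFLY polynomial} of $K$ is
\begin{equation*}
  P_r(K; a,q) = \theta^{-w} \langle D \rangle_r \in \QQ(q^{1/2})[a^{\pm 1/2}],
  \qquad \text{where } \theta = a^{r/2} q^{r(r-1)/2}.
\end{equation*}
Putting $a = q^N$ gives the $\slN$--invariant of $K$ coloured by the $r$--th
symmetric power. For $N=2$ this is the coloured Jones polynomial in the variable
$q^{-1}$.

The $r$--fold parallel of $D$ has $rs$ Seifert circles, and inserting a braid
does not change this number. Morton's inequality \cite{mo} therefore shows that
if $a^i$ occurs in $P_r(K)$, then
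\begin{equation} \label{eq:a-range}
  |i| \le (s + |w|)\, r/2.
\end{equation}


\subsection{HOMFLY slopes}

For $p \in \QQ(q^{1/2})$, let $v(p)$ be the lowest exponent of $q$ in the
expansion of $p$ at $q=0$. Extend this to a valuation on
$\QQ(q^{1/2})[a^{\pm 1/2}]$ by $v(\sum p_i a^i) = \min v(p_i)$. For an integer
$N \ge 2$, let $v_N(f) = v(f(q^N,q))$.

\begin{defn}
The HOMFLY slopes of $K$ are the limit points of the sequence
$-4\,v(P_r(K))/r^2$. The $\slN$--slopes of $K$ are the limit points of the
sequence $-4\,v_N(P_r(K))/r^2$.
\end{defn}

\begin{con*}[van der Veen \cite{vdv}]
Every HOMFLY slope of a knot is a boundary slope.
\end{con*}

The conjecture is stated in \cite{vdv} for the highest exponent of $q$, and
with the opposite sign for boundary slopes. Taking mirror images inverts $a$
and $q$, so the two formulations are equivalent. We have also absorbed the
factor $4$ into the definition. The $\mathfrak{sl}_2$--slopes are the Jones
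slopes of \cite{ga}.


\subsection{Hecke algebras}
\label{sec:hecke}

The irreducible representations $V_\lambda$ of $H_k$ are indexed by the
partitions $\lambda$ of $k$. We write $(i,j) \in \lambda$ for the cell in row
$i$ and column $j$, and $h_{ij}$ for its hook length. Note that
$\sum h_{ij} = \sum (i+j-1)$. Let $\kappa(\lambda) = \sum (j-i)$ and
\begin{equation} \label{eq:dim}
  d_\lambda = \prod_{(i,j) \in \lambda}
  \frac{a^{1/2}q^{(j-i)/2} - a^{-1/2}q^{-(j-i)/2}}
       {q^{h_{ij}/2} - q^{-h_{ij}/2}}.
\end{equation}
The following facts can be found in \cite{jo, we, am}:
\begin{enumerate}
\item The algebra $H_k$ is split semisimple, both over $\QQ(q^{1/2})$ and over
$\RR$ for each real value $q^{1/2}>0$. In the latter case, $V_\lambda$ has an
inner product for which every $\sigma_i$ is self--adjoint.
\item The full twist acts on $V_\lambda$ as the scalar $q^{\kappa(\lambda)}$.
\item The closure of $x \in H_k$ has the value
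$\sum_\lambda d_\lambda \tr (x | V_\lambda)$.
\item Let $k = nr$ and $W_\lambda = e_r^{\otimes n} V_\lambda$. As for the
symmetric group, $\dim W_\lambda$ is the number of semistandard tableaux of
shape $\lambda$ in which each of $1,\ldots,n$ occurs $r$ times. In particular,
it is zero if $\lambda$ has more than $n$ rows, and it is one if $\lambda$ is
the rectangle $(r^n)$ with $n$ rows of length $r$.
\end{enumerate}

The braid group on $n$ strands acts on $W_\lambda$ by taking $r$--fold
parallels. Denote the parallel of $\sigma_i$ by $R_i$. The full twist on $nr$
strands is the product of the parallel of $\Delta^2$ with a full twist in each
of the $n$ blocks, and so
\begin{equation} \label{eq:twist}
  \Delta^2 \text{ acts on } W_\lambda \text{ as the scalar }
  q^{\kappa(\lambda) - nr(r-1)/2}.
\end{equation}
For $n=2$ and $\lambda = (2r-j,j)$, this exponent is $(r-j)^2 - j$. The
following identity therefore holds in $H_{2r}$:
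\begin{equation} \label{eq:minpoly}
  (e_r \otimes e_r) \prod_{j=0}^r \big( R_1^2 - q^{(r-j)^2-j} \big) = 0.
\end{equation}
The exponents range from $-r$ to $r^2$. Thus, if $0<q<1$ and a crossing $R$ of
two symmetrised blocks acts as a self--adjoint operator on a Euclidean vector
space, then
\begin{equation} \label{eq:norms}
  \| R \| \le q^{-r/2} \qquad\text{and}\qquad \| R^{-1} \| \le q^{-r^2/2}.
\end{equation}

\begin{lem} \label{lem:trace}
Let $\gamma$ be a positive braid with $n \ge 2$ strands and $\ell$ crossings.
Then $v(\tr(\gamma | W_\lambda)) \ge -\ell r/2$ for all $\lambda$, and equality
holds for $\lambda = (r^n)$.
\end{lem}

\begin{proof}
Let $0<q<1$. Since $R_i$ is the positive permutation braid of an involution, it
is unchanged when read backwards. It is therefore self--adjoint on $V_\lambda$,
and hence on the invariant subspace $W_\lambda$. By (\ref{eq:norms}), we have
$|\tr(\gamma | W_\lambda)| \le q^{-\ell r/2} \dim W_\lambda$. The trace is a
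rational function of $q^{1/2}$, and letting $q \to 0$ gives the inequality.

If $\lambda = (r^n)$, then $W_\lambda$ is 1--dimensional, and the $R_i$, being
conjugate, all act as the same scalar $x$. We have
$\kappa(\lambda) = nr(r-1)/2 - rn(n-1)/2$, so (\ref{eq:twist}) gives
$x^{n(n-1)} = q^{-rn(n-1)/2}$. Hence $v(x) = -r/2$, and the trace is $x^\ell$.
\end{proof}


\subsection{Positive braids with a full twist}

\begin{pro} \label{pro:degree}
Let the knot $K$ be the closure of $\Delta^2\gamma$, where $\gamma$ is a
positive braid with $n \ge 2$ strands and $\ell$ crossings, and let
$c = n(n-1) + \ell$. If $r \ge n-1$ and $N \ge n$, then
\begin{align*}
  v(P_r(K))   &= -\frac{c}{2}\, r^2 + \frac{n^2}{2}\, r - \frac{n^3-n}{6}, \\
  v_N(P_r(K)) &= -\frac{c}{2}\, r^2 + \frac{n^2 - N(n+c)}{2}\, r .
\end{align*}
In particular, $2c$ is the only HOMFLY slope and the only $\slN$--slope of $K$.
\end{pro}

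\begin{proof}
By Section \ref{sec:hecke}, we have
\begin{equation} \label{eq:expansion}
  P_r(K) = \theta^{-c} q^{-nr(r-1)/2}
  \sum_\lambda d_\lambda\, q^{\kappa(\lambda)} \tr(\gamma | W_\lambda),
\end{equation}
where $\lambda$ runs over the partitions of $nr$ with at most $n$ rows. We show
that the term of the rectangle has strictly smaller valuation than all others.

The cell $(i,j)$ contributes $(h_{ij} - |j-i|)/2$ to $v(d_\lambda)$. Since
$N + j - i > 0$, it contributes $(h_{ij} - N - j + i)/2$ to $v_N(d_\lambda)$.
Using $\sum h_{ij} = \sum (i+j-1)$ and
$\sum (j - \frac{1}{2}) = \frac{1}{2}\sum \lambda_i^2$, we obtain
\begin{align*}
  v(d_\lambda\, q^{\kappa(\lambda)})
     &= \frac{1}{2} \sum_{i=1}^n \lambda_i^2
        - \sum_{(i,j) \in \lambda} \max (i-j, 0), \\
  v_N(d_\lambda\, q^{\kappa(\lambda)})
     &= \frac{1}{2} \sum_{i=1}^n \lambda_i^2 - \frac{Nnr}{2}.
\end{align*}
Now $\sum \lambda_i^2 \ge nr^2$, with equality only for $\lambda = (r^n)$.
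Furthermore,
\begin{equation*}
  \sum_{(i,j) \in \lambda} \max (i-j, 0) \le \sum_{i=1}^n \binom{i}{2}
  = \frac{n^3-n}{6},
\end{equation*}
and equality holds for $\lambda = (r^n)$ because $r \ge n-1$. Together with
Lemma \ref{lem:trace}, this shows that the rectangle gives the unique term of
least valuation in (\ref{eq:expansion}), both for $v$ and for $v_N$. Thus,
\begin{equation*}
  v(P_r(K)) = -\frac{(c+n)r(r-1)}{2} + \frac{nr^2}{2} - \frac{n^3-n}{6}
              - \frac{\ell r}{2},
\end{equation*}
which is the first formula since $c + n - \ell = n^2$. For the second, replace
$(n^3-n)/6$ by $Nnr/2$, and add the contribution $-Ncr/2$ of the power of $a$
in $\theta^{-c}$.
\end{proof}


\subsection{Counterexamples}

\begin{thm} \label{thm:main}
Let $\beta$ be a braid on $n \ge 3$ strands with exponent sum $w$ whose closure
is a knot, and let $K_m$ be the closure of $\Delta^{2m}\beta$. There is a
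constant $C'$ such that the following holds for all sufficiently large $m$.

The only HOMFLY slope of $K_m$, and its only $\slN$--slope for each $N \ge n$,
is
\begin{equation*}
  2n(n-1)m + 2w.
\end{equation*}
This number exceeds every finite boundary slope of $K_m$ by at least
$n(n-2)m - C'$. In particular, the HOMFLY slope conjecture is false.
\end{thm}

\begin{proof}
The full twist is central, and each $\Delta^2 \sigma_i^{-1}$ is a positive
braid. So $\gamma = \Delta^{2(m-1)}\beta$ is positive for large $m$, and
Proposition \ref{pro:degree} applies with $c = n(n-1)m + w$. By Lemma
\ref{lem:twisting}, the difference between $2c$ and a finite boundary slope is
at least $2n(n-1)m + 2w - n^2m - C$. We let $C' = C - 2w$.
\end{proof}

\begin{cor}
There are infinitely many hyperbolic knots for which neither the HOMFLY slope
nor the $\slN$--slope for any $N \ge 3$ is a boundary slope.
\end{cor}

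\begin{proof}
Let $n=3$ and $\beta = \sigma_1\sigma_2^{-1}$. This braid is pseudo--Anosov, so
the manifold $M$ of Section \ref{sec:families} is hyperbolic. By Thurston's
Hyperbolic Dehn Surgery Theorem, $K_m$ is hyperbolic for large $m$. These knots
are distinguished by their HOMFLY slopes.
\end{proof}


\section{Adequate knots}

We now extend the norm estimate from closed braids to arbitrary diagrams. The
integral values of $N$ do not suffice for this, since the substitution
$a = q^N$ may cancel terms of lowest order. We therefore let $N$ be real. The
use of positive Markov traces goes back to Jones \cite{jo} and Wenzl \cite{we}.
What matters here is that the range of $N$ in which positivity holds does not
depend on the colour $r$.


\subsection{Inner products}

Fix real numbers $N$ and $0<q<1$, and put $a = q^N$. Let $X$ be a sequence of
$2k$ signs, $k$ of which are positive. Consider tangles below a horizontal line
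which end on it in $2k$ blocks of $r$ points, each block being oriented upwards
or downwards according to its sign. Let $\E_X$ be the real skein space spanned
by these tangles with $e_r$ attached to every block. For the empty sequence,
$\E_\emptyset = \RR$.

Given a tangle $T$, let $T^*$ be obtained by rotating $T$ through $\pi$ about a
horizontal line in the plane of the diagram and reversing all orientations.
This operation respects the skein relations, reverses the order of composition,
fixes $\sigma_i$ and $e_r$, and exchanges cups and caps. It does not change the
value of a link diagram. Thus,
\begin{equation*}
  (f,g) = \langle g^* f \rangle
\end{equation*}
is a symmetric bilinear form on $\E_X$, and composition with $T^*$ is adjoint
to composition with $T$.

\begin{lem} \label{lem:positive}
If $N > k-1$, then the form on $\E_X$ is positive definite.
\end{lem}

\begin{proof}
Let $X_0$ be the sequence in which all positive signs come first, and let
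$e = e_r^{\otimes k}$. Bending the downward strands identifies $\E_{X_0}$ with
$eH_{kr}e$, and the form becomes
\begin{equation} \label{eq:form}
  (f,g) = \sum_\lambda d_\lambda \tr (g^*f | V_\lambda).
\end{equation}
Only partitions with at most $k$ rows contribute. Their cells satisfy
$N + j - i > 0$, so $d_\lambda > 0$ by (\ref{eq:dim}). Moreover, $f^*$ acts on
$V_\lambda$ as the adjoint of $f$, and $\bigoplus V_\lambda$ is faithful. Hence
(\ref{eq:form}) is positive definite. The same is true of its limit as
$q \to 1$ with $N$ fixed, since $d_\lambda$ tends to $\prod (N+j-i)/h_{ij}$.

For general $X$, choose a braid on $2k$ oriented strands which rearranges $X_0$
into $X$, and let $b$ be its $r$--fold parallel. Then $b : \E_{X_0} \to \E_X$
and $b^* : \E_X \to \E_{X_0}$ are isomorphisms. The symmetric form
\begin{equation*}
  B_q(f,g) = (bf, bg) = (f, b^*b\,g)
\end{equation*}
on $eH_{kr}e$ is therefore non--degenerate for every $0<q<1$.

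Keep $N$ fixed and let $q$ vary in $(0,1]$. With respect to the basis of
permutation braids, the subspace $eH_{kr}e$ is the image of a continuously
varying projection. The form $B_q$ also varies continuously, since $z$, $a$ and
$\delta$ tend to $0$, $1$ and $N$ as $q \to 1$. At $q=1$, the value of a link
diagram with $j$ components is $N^j$. Since $b^*b$ induces the trivial
permutation, $B_1$ is the limit of (\ref{eq:form}), and so is positive
definite. The signature is constant in a continuous family of non--degenerate
forms, and this proves the lemma.
\end{proof}


\subsection{A bound for the degree}

\begin{pro} \label{pro:bound}
If $K$ has a diagram with $c_+$ positive crossings, then there is a constant
$C$ such that $v(P_r(K)) \ge -c_+r^2/2 - Cr$ for all $r \ge 1$. In particular,
every HOMFLY slope of $K$ is at most $2c_+$.
\end{pro}

\begin{proof}
After a planar isotopy, the diagram $D$ is a composite of $k$ cups, $k$ caps
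and its crossings, and both strands point upwards at every crossing. Each
generic horizontal line meets $D$ in at most $2k$ points.

Let $0<q<1$ and $a = q^N$ with $N > k-1$. The symmetriser is idempotent and
slides along the parallel of $D$. So $\langle D \rangle_r$ is a composite of
linear maps between spaces $\E_X$, beginning and ending with $\E_\emptyset$. By
Lemma \ref{lem:positive}, all these spaces are Euclidean.

A cup gives a map $U$ with $U^*U = d_{(r)}$, and a cap gives the adjoint of
such a map. Both have norm $d_{(r)}^{1/2}$. A crossing gives a self--adjoint
operator $R^{\pm 1}$, where $R$ satisfies (\ref{eq:minpoly}), so its norm is
bounded by (\ref{eq:norms}). Multiplying these bounds and the factor
$\theta^{-w}$ yields
\begin{equation} \label{eq:estimate}
  |P_r(K;a,q)| \le d_{(r)}^{\,k}\; a^{-wr/2}\; q^{-c_+r^2/2 - c_-r/2}.
\end{equation}

Now fix a transcendental number $0<\tau<1$ and put $a = \tau q^k$. Then
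$N = k + \log \tau / \log q > k$, so (\ref{eq:estimate}) holds for all $0<q<1$.
By (\ref{eq:dim}), the order of $d_{(r)}$ at $q=0$ is $-(k-1)r/2$. Hence the
order of $P_r(K; \tau q^k, q)$ at $q=0$ is at least
\begin{equation*}
  -\frac{c_+}{2}\, r^2 - \frac{k(k-1) + kw + c_-}{2}\, r.
\end{equation*}
Write $P_r(K) = \sum p_i a^i$. The expansions of the $p_i$ have rational
coefficients and $\tau$ is transcendental, so this order is exactly
$\min (v(p_i) + ki)$. By (\ref{eq:a-range}), it is at most
$v(P_r(K)) + k(s+|w|)r/2$. Comparing the two estimates proves the claim.
\end{proof}


\subsection{State surfaces}

The \emph{$B$--state} of a knot diagram is obtained by smoothing each negative
crossing in the oriented way and each positive crossing in the other way. The
diagram is \emph{$B$--adequate} if, at every crossing, the two arcs of the
smoothing belong to different circles of this state. It is \emph{adequate} if
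both it and its mirror image are $B$--adequate. Reduced alternating diagrams
are adequate. The following result is proved in \cite{fkp}, using Ozawa's
theorem \cite{oz} that the associated state surface is essential.

\begin{thm}[Futer--Kalfagianni--Purcell] \label{thm:fkp}
If $K$ has a $B$--adequate diagram with $c_+$ positive crossings, then
$-4\,v_2(P_r(K))/r^2$ converges to $2c_+$, and $2c_+$ is a boundary slope of
$K$.
\end{thm}

\begin{thm} \label{thm:adequate}
If $K$ has a $B$--adequate diagram with $c_+$ positive crossings, then its only
HOMFLY slope is the boundary slope $2c_+$. In particular, the HOMFLY slope
conjecture holds for all adequate knots.
\end{thm}

\begin{proof}
It follows from (\ref{eq:a-range}) that
$v(P_r(K)) \le v_2(P_r(K)) + (s+|w|)r$. Theorem \ref{thm:fkp} therefore shows
that the lower limit of $-4\,v(P_r(K))/r^2$ is at least $2c_+$. The upper limit
is at most $2c_+$ by Proposition \ref{pro:bound}.
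\end{proof}


\section{Torus knots and a pretzel knot}

Theorem \ref{thm:main} does not say how many twists are needed. When the
boundary slopes of a knot are known, Proposition \ref{pro:degree} can be
applied directly.

\begin{pro}
Let $K$ be the positive $(n,p)$--torus knot, where $2 \le n < p$. Its HOMFLY
slope is $2p(n-1)$, and this is a boundary slope if and only if $n=2$.
\end{pro}

\begin{proof}
The knot is the closure of $(\sigma_1 \cdots \sigma_{n-1})^p$, and
$\Delta^2 = (\sigma_1 \cdots \sigma_{n-1})^n$. So Proposition \ref{pro:degree}
applies with $c = p(n-1)$. The boundary slopes of $K$ are $0$ and $np$ (see
\cite{ga}), and $2p(n-1) = np$ holds only for $n=2$.
\end{proof}

For instance, the $(3,4)$--torus knot has HOMFLY slope $16$ and boundary slopes
$0$ and $12$. The $(3,10)$-- and $(5,6)$--torus knots have the same boundary
slopes and, by \cite{ti}, the same $A$--polynomial, whereas their HOMFLY slopes
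are $40$ and $48$. Thus, the HOMFLY slope is not determined by these two
invariants.

\begin{pro}
The $(-2,3,7)$--pretzel knot has HOMFLY slope $24$, and $\slN$--slope $24$ for
all $N \ge 3$. This is not a boundary slope.
\end{pro}

\begin{proof}
This hyperbolic knot is the closure of $(\sigma_1\sigma_2)^5\sigma_1^2$, which
contains a full twist and has $12$ crossings. Its boundary slopes are $0$,
$16$, $37/2$ and $20$ by \cite{ho}.
\end{proof}


\subsection*{Remark}

The factor $4$ in the definition of $\slN$--slopes is not the cause of the
failure. By Proposition \ref{pro:degree}, the positive trefoil has
$\slN$--slope $6$ for every $N \ge 2$, and this is its only non--zero boundary
slope. Any other non--zero factor, even one depending on $N$, would make the
trefoil a counterexample.


\begin{thebibliography}{99}

\bibitem{am} A.K. Aiston and H.R. Morton: \emph{Idempotents of Hecke algebras
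of type $A$}, J. Knot Theory Ramifications 7 (1998), 463--487.

\bibitem{ck} A. Champanerkar and I. Kofman: \emph{On the tail of Jones
polynomials of closed braids with a full twist}, arXiv:1004.2694.

\bibitem{fkp} D. Futer, E. Kalfagianni and J.S. Purcell: \emph{Slopes and
colored Jones polynomials of adequate knots}, Proc. Amer. Math. Soc. 139
(2011), 1889--1896.

\bibitem{ga} S. Garoufalidis: \emph{The Jones slopes of a knot}, Quantum Topol.
2 (2011), 43--69.

\bibitem{gv} S. Garoufalidis and T. Vuong: \emph{A stability conjecture for the
colored Jones polynomial}, Topology Proc. 49 (2017).

\bibitem{ha} A.E. Hatcher: \emph{On the boundary curves of incompressible
surfaces}, Pacific J. Math. 99 (1982), 373--377.

\bibitem{ha1} A.E. Hatcher: \emph{Notes on basic 3--manifold topology},
Cornell University.

\bibitem{ho} A.E. Hatcher and U. Oertel: \emph{Boundary slopes for Montesinos
knots}, Topology 28 (1989), 453--480.

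\bibitem{jo} V.F.R. Jones: \emph{Hecke algebra representations of braid groups
and link polynomials}, Ann. of Math. 126 (1987), 335--388.

\bibitem{lz} X.-S. Lin and H. Zheng: \emph{On the Hecke algebras and the
colored HOMFLY polynomial}, Trans. Amer. Math. Soc. 362 (2010), 1--18.

\bibitem{mo} H.R. Morton: \emph{Seifert circles and knot polynomials}, Math.
Proc. Cambridge Philos. Soc. 99 (1986), 107--109.

\bibitem{mt} H.R. Morton and P. Traczyk: \emph{Knots and algebras}, in:
Contribuciones matem\'aticas en homenaje al profesor D. Antonio Plans Sanz de
Bremond, Universidad de Zaragoza (1990), 201--220.

\bibitem{oz} M. Ozawa: \emph{Essential state surfaces for knots and links},
J. Aust. Math. Soc. 91 (2011), 391--404.

\bibitem{rj} M. Rosso and V.F.R. Jones: \emph{On the invariants of torus knots
derived from quantum groups}, J. Knot Theory Ramifications 2 (1993), 97--112.

\bibitem{ti} S. Tillmann: \emph{Boundary slopes and the logarithmic limit set},
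arXiv:math/0306055.

\bibitem{vdv} R. van der Veen: \emph{The degree of the colored HOMFLY
polynomial}, arXiv:1501.00123.

\bibitem{we} H. Wenzl: \emph{Hecke algebras of type $A_n$ and subfactors},
Invent. Math. 92 (1988), 349--383.

\end{thebibliography}

\end{document}
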